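\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\newcommand{\med}{\mathfrak m}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Concentration functions of mixing sums]{The Kolmogorov--Rogozin bound for mixing sequences without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

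\begin{abstract}
We prove the Kolmogorov--Rogozin bound for the concentration function $Q(S_n)$ of the partial sums of a strictly stationary mixing sequence. If $\beta(n)=O(n^{-a})$ with $a>1/2$, or $\alpha(n)=O(n^{-a})$ with $a>2$, then either the centered sums are tight or $Q(S_n)=O(n^{-1/2})$. In the second case, either the central limit theorem (CLT) holds with normalization $\sqrt n$ and $Q(S_n)\asymp n^{-1/2}$, or $Q(S_n)=o(n^{-1/2})$. The condition $a>1/2$ is optimal. No moments and no Markov structure are assumed. We also show that under any polynomial $\alpha$-mixing rate, the centered sums divided by $\sqrt n$ either converge to a normal law or escape to infinity. The proofs combine a block decomposition adapted to the frequency with estimates on the occupation measure of the symmetrized sums.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The decay of concentration functions}
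L\'evy's concentration function of a real random variable $\xi$ is
$$
Q(\xi,l)=\sup_{x\in\R}\bbP(x\le \xi\le x+l),\qquad Q(\xi)=Q(\xi,1).
$$
If $S_n$ is a sum of $n$ nonconstant iid random variables, then
\begin{equation}\label{KR}
Q(S_n)=O(n^{-1/2}),
\end{equation}
whatever their distribution. This is the outcome of work of Doeblin and L\'evy \cite{DL}, Kolmogorov \cite{Kol} and Rogozin \cite{Rog}; see also Kesten \cite{Kes}. Moreover, the order $n^{-1/2}$ is exact when the variance is finite, and $Q(S_n)=o(n^{-1/2})$ otherwise, see Esseen \cite{Ess}.

For stationary sequences \eqref{KR} has an obvious obstruction, since the sum may telescope. Bradley \cite{Br94} proved that for a strictly stationary $\alpha$-mixing sequence, either the suitably centered sums are tight or $Q(S_n)\to0$. This is the closest predecessor of our results. It gives no rate, and it leaves the question of whether \eqref{KR} holds in the second case when the mixing is fast enough.

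There are two established ways of getting a rate for dependent summands. One is to use a Berry--Esseen theorem, which requires more than two moments. Under $\alpha$-mixing, the bounds of Tikhomirov \cite{Tik} also lose a power of $n$, or a power of $\ln n$ when the mixing is exponential. The order $n^{-1/2}$ was obtained by Bolthausen \cite{Bol} for Harris chains, by Rio \cite{Rio} for bounded uniformly mixing sequences, and by Jirak \cite{Jir} for functionals of iid sequences. The other way is to express the characteristic function through transition or transfer operators, as in \cite{AD,MPP,Rao}. This can accommodate heavy tails, but it needs a Markov or Gibbs--Markov structure.

In this paper we answer the question under a mixing condition alone. When $\beta(n)=O(n^{-a})$ for some $a>1/2$, tightness is the only obstruction to \eqref{KR}. Esseen's refinement holds as well, with the validity of the CLT in place of the finiteness of the variance. The exponent is optimal: \eqref{KR} can fail for each $a<1/2$, and the refinement can fail for $a=1/2$. The same conclusions hold for $\alpha$-mixing sequences when $a>2$.

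The problem does not reduce to bounded summands by truncation. In the independent case one conditions on the large summands and keeps the small ones. For a mixing sequence such conditioning need not preserve mixing, and the large summands may cancel each other or the small ones.

\subsection{An additional limit theorem: the CLT without moments}
The usual CLT's for $\alpha$-mixing sequences balance moments against the mixing rate \cite{DMR}, or assume regularity and uniform integrability properties of the sums \cite{DDP}. The variance itself can be misleading, as the examples of Herrndorf \cite{Her} show. We prove that under any polynomial $\alpha$-mixing rate there is always an asymptotic variance $\sigma^2\in[0,\infty]$, defined through characteristic functions. It vanishes exactly when the centered sums are tight, and the CLT holds whenever it is finite. In particular, tightness of the centered $S_n/\sqrt n$ along a single subsequence implies convergence of the whole sequence to a normal law.

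\section{Preliminaries and main results}

\subsection{Mixing coefficients}
Let $X=(X_j)_{j\in\Z}$ be a strictly stationary sequence of real random variables. Set $S_n=X_1+\dots+X_n$ and let $\med_n$ be a median of $S_n$. Write $\cF_i^j=\sigma\{X_l:i\le l\le j\}$ and
$$
\alpha(n)=\sup\{|\bbP(A\cap B)-\bbP(A)\bbP(B)|:\ A\in\cF_{-\infty}^0,\ B\in\cF_n^\infty\}.
$$
The coefficient $\beta(n)$ is the total variation distance (the supremum over events) between the joint law of $(X_j)_{j\le0}$ and $(X_j)_{j\ge n}$ and the product of their laws. Thus $\alpha(n)\le\beta(n)\le1$. We consider the following two conditions.
\begin{itemize}
\item[(A)] $\alpha(n)=O(n^{-a})$ for some $a>2$.
\item[(B)] $\beta(n)=O(n^{-a})$ for some $a>1/2$.
\end{itemize}

\subsection{The Kolmogorov--Rogozin bound}
Our main result is the following.

\begin{theorem}\label{Main}
Suppose that {\rm(A)} or {\rm(B)} holds. Then exactly one of the following occurs.
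\begin{itemize}
\item[(i)] The sequence $S_n-\med_n$ is tight.
\item[(ii)] For some $0<\sigma<\infty$ we have $(S_n-\med_n)/\sqrt n\Rightarrow N(0,\sigma^2)$, and $Q(S_n)\asymp n^{-1/2}$.
\item[(iii)] $Q(S_n)=o(n^{-1/2})$.
\end{itemize}
\end{theorem}

Case (i) is excluded by a simple condition, which holds for instance when the maximal correlation between $\cF_{-\infty}^0$ and $\cF_1^\infty$ is less than one.

\begin{corollary}\label{Cor}
Suppose that {\rm(A)} or {\rm(B)} holds and that $X_1$ is not a.s.\ constant. Assume that every event of $\cF_{-\infty}^0$ which coincides a.s.\ with an event of $\cF_1^\infty$ has probability $0$ or $1$. Then $Q(S_n)=O(n^{-1/2})$.
\end{corollary}

\subsection{Additional results}
At the scale $\sqrt n$ any polynomial rate is enough.

\begin{theorem}\label{Weak}
Suppose that $\alpha(n)=O(n^{-a})$ for some $a>0$. Then there is $\sigma\in[0,\infty]$ such that:
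\begin{itemize}
\item[(i)] if $\sigma=0$, then $S_n-\med_n$ is tight;
\item[(ii)] if $0<\sigma<\infty$, then $(S_n-\med_n)/\sqrt n\Rightarrow N(0,\sigma^2)$;
\item[(iii)] if $\sigma=\infty$, then $Q(S_n,l\sqrt n)\to0$ for every $l>0$.
\end{itemize}
\end{theorem}

\subsection{Additional remarks and notation}

\begin{remark}
The constants in Theorem \ref{Main} depend on the law of $X$. Condition (B) is sharp by Example \ref{Sharp}. We do not know the best exponent in (A), which lies between $1/2$ and $2$.
\end{remark}

Let $X'$ be an independent copy of $X$, with sums $S_n'$. We realize $(X,X')$ as the coordinate process on $\Omega=(\R^2)^{\Z}$. Let $T$ be the shift and let $\iota$ be the map exchanging $X$ and $X'$. Set
$$
Z_n=S_n-S_n',\qquad \varphi_n(t)=\E e^{itS_n},\qquad \Phi_n(t)=\E e^{itZ_n}=|\varphi_n(t)|^2 .
$$
Let $\cG_i^j=\sigma\{X_l,X_l':i\le l\le j\}$, and let $\ba(n)$ be the $\alpha$-mixing coefficients of the pair $(X,X')$. Then $\alpha(n)\le\ba(n)\le2\alpha(n)$, see \cite[Section 5]{Br05}. We will often use the standard inequality
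\begin{equation}\label{cov}
|\E[\xi\xi']-\E[\xi]\E[\xi']|\le16\ba(n)\|\xi\|_\infty\|\xi'\|_\infty
\end{equation}
for complex $\xi$ and $\xi'$ which are measurable with respect to $\cG_{-\infty}^j$ and $\cG_{j+n}^\infty$, respectively. Two variants of it are given in the appendix.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $|\cdot|_q$ for the norm of $L^q(\R)$, and $\hat f(s)=\int f(y)e^{-isy}dy$. The letter $C$ denotes constants which may depend on the law of $X$ and on parameters that have been fixed. They never depend on the time, the frequency or the scale under consideration.

\section{Examples}

\subsection{Optimality of the mixing rate}

\begin{example}\label{Sharp}
Fix $a>0$. Let $(\ell_i)_{i\in\Z}$ be iid nonnegative integers with $\bbP(\ell_i>k)=\frac12(k+1)^{-1-a}$ for $k\ge0$. Say that $i$ covers $j$ if $0\le j-i<\ell_i$. Let $I_j$ be the indicator of the event that no $i$ covers $j$. Then
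$$
\E I_j=\prod_{k\ge0}\big(1-\tfrac12(k+1)^{-1-a}\big)>0 .
$$
Set $X_j=I_j\eta_j$, where the $\eta_j$ are iid and independent of $(\ell_i)$.

Let $E_n$ be the event that some $i\le0$ covers $n$, and let $\pi_n=\sum_{k\ge n}\bbP(\ell_0>k)\asymp n^{-a}$. Then $1-e^{-\pi_n}\le\bbP(E_n)\le\pi_n$. Outside $E_n$, the sequence $(X_j)_{j\ge n}$ agrees with the one obtained by ignoring all $\ell_i$ with $i\le0$, and the latter is independent of $\cF_{-\infty}^0$. On $E_n$ we have $S_n=0$. Therefore
$$
\beta(n)\le2\pi_n=O(n^{-a})\quad\text{and}\quad Q(S_n)\ge cn^{-a}
$$
for some $c>0$. By the ergodic theorem, $n^{-1}\sum_{j=1}^nI_j\to\E I_0$ almost surely.

(1) If the $\eta_j$ are fair signs, then $S_n/\sqrt n\Rightarrow N(0,\E I_0)$. So for each $a<1/2$ the bound \eqref{KR} fails for a bounded sequence whose centered sums are not tight.

(2) If the $\eta_j$ are standard Cauchy variables, then $S_n/n$ converges to a nondegenerate Cauchy law. For $a=1/2$ none of the three alternatives of Theorem \ref{Main} holds.
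\end{example}

\subsection{The role of the tails}

\begin{example}\label{Cob}
Let $X_j=\eta_j+g_j-g_{j-1}$, where the $\eta_j$ are iid fair signs and $(g_j)$ is an independent iid sequence with an arbitrary law. This sequence is $1$-dependent and belongs to case (ii), although the tails of $X_1$ may decay as slowly as we wish. Thus the alternative that occurs cannot be read off from the moments of $X_1$.
\end{example}

\section{First step of the proofs: blocks adapted to the frequency}\label{Sec4}

\subsection{An overview}
Throughout this section we only assume that $\alpha(n)=O(n^{-a})$ for some $a>0$. Our goal is the following result.

\begin{proposition}\label{Rate}
There are $\sigma\in[0,\infty]$ and a function $\lambda(t)\ge0$, defined for small $t>0$, such that
$$
\lim_{t\downarrow0}\,\sup_{n\ge0}|\Phi_n(t)-e^{-n\lambda(t)}|=0\quad\text{and}\quad\lim_{t\downarrow0}\frac{\lambda(t)}{t^2}=\sigma^2 .
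$$
If $\sigma=0$, then $\lambda(t)=0$ for all sufficiently small $t$.
\end{proposition}

The function $\lambda$ comes from a block decomposition, and it satisfies $\lambda(2t)\le(4+o(1))\lambda(t)$. To iterate this inequality we need errors which are summable over dyadic frequencies. Deleting summands between the blocks does not give such errors, because of terms like $g_j-g_{j-1}$ in Example \ref{Cob}. We therefore correct $e^{itZ_n}$ at both endpoints by factors of modulus one, which we call filters. After this correction the errors are bounded by a power of $t$.

\subsection{The blocks}
We say that a sequence $c:\{0,1,\dots\}\to[-1,1]$ \emph{has rate $\mu$ with precision $\ve$} if
$$
0\le\mu\le\ve\quad\text{and}\quad\sup_n|c(n)-e^{-\mu n}|\le\ve .
$$
In the next lemma a block ends at the first time its dispersion reaches a given level. Hafouta \cite[Section 4]{Haf} uses this rule, with the variance as the measure of dispersion, to avoid assumptions on the growth of the variance. Here the measure is $1-c(n)$.

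\begin{lemma}\label{Blocks}
{\rm(i)} Let $0<\eta\le1/16$. Suppose that $c(0)=1$, $c(1)\ge1-\eta$ and $|c(n+n')-c(n)c(n')|\le\eta$ for all $n,n'$. Then $c$ has a rate with precision $3\sqrt\eta$.

{\rm(ii)} Let $c$ and $c'$ have rates $\mu$ and $\mu'$ with precision $\ve\le10^{-3}$. Suppose that $1\le\kappa\le9$ and $1-c'(n)\le\kappa(1-c(n))+\ve$ for all $n$. Then $\mu'\le(1+24\sqrt\ve)\kappa\mu$.
\end{lemma}

\begin{proof}
(i) Let $r$ be the first integer with $c(r)<1-\sqrt\eta$. If there is none, take $\mu=0$. Otherwise $c(r)\ge c(r-1)c(1)-\eta\ge1-2\sqrt\eta$. Define $\mu$ by $e^{-\mu r}=c(r)$, so that $\mu\le3\sqrt\eta$. For $n=qr+s$ with $0\le s<r$, splitting off the blocks one at a time gives
$$
|c(n)-c(r)^qc(s)|\le\eta\sum_{i\ge0}c(r)^i\le\sqrt\eta .
$$
Both $c(s)$ and $e^{-\mu s}$ lie in $[1-2\sqrt\eta,1]$, and the claim follows.

(ii) We may assume that $\mu'>0$. Choose $n$ with $x=\mu'n\in[\sqrt\ve,2\sqrt\ve]$. Then $x-x^2/2\le1-e^{-x}\le\kappa\mu n+11\ve$. Hence $\kappa\mu n\ge(1-12\sqrt\ve)x$.
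\end{proof}

\subsection{Filters}
Fix an integer $D\ge\max(20,5/a)$ and set
$$
\delta_k=2^{-k},\qquad m_k=2^{Dk}.
$$
We only consider $k\ge k_0$, where $k_0$ is a sufficiently large constant which does not depend on $t$. In particular $\ba(m_k)\le\delta_k^4$.

For $t>0$ let $U=U_t$ be the unitary operator $Uf=e^{itZ_1}f\circ T$ on $L^2(\Omega)$, so that $U^nf=e^{itZ_n}f\circ T^n$. A \emph{$k$-filter at $t$} is a $\cG_1^{m_k}$-measurable function $h$ such that $|h|=1$, $h\circ\iota=\bar h$ and
$$
d_h(n):=\|U^nh-h\|_2\le\delta_k\quad\text{for }0\le n\le m_k .
$$
The function $d_h$ is subadditive, so $d_h(n)\le2\delta_k$ for $n\le2m_k$. For $i\le j$ set
$$
\zeta_{i,j}=\overline{U^ih}\cdot U^jh,\qquad c_h(n)=\E\zeta_{0,n}.
$$
Since $\zeta_{i,j}\circ\iota=\overline{\zeta_{i,j}}$, the numbers $c_h(n)$ are real. Moreover,
$$
\zeta_{i,j}\zeta_{j,l}=\zeta_{i,l},\qquad \E\zeta_{i,j}=c_h(j-i),\qquad\|\zeta_{i,j}-1\|_2^2=d_h(j-i)^2=2(1-c_h(j-i)).
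$$
The variable $\zeta_{i,j}$ is $\cG_{i+1}^{j+m_k}$-measurable. Thus \eqref{cov} applies, with $\ba(m_k)\le\delta_k^4$, to functions of $\zeta_{i,j}$ and $\zeta_{i',j'}$ whenever $i'\ge j+2m_k$.

For each $k$, the constant $1$ is a $k$-filter at all sufficiently small $t$, and $c_1(n)=\Phi_n(t)$. The proof of Proposition \ref{Rate} rests on the following three lemmas.

\begin{lemma}\label{F1}
If $h$ is a $k$-filter, then $c_h$ has a rate with precision $7\sqrt{\delta_k}$.
\end{lemma}

\begin{lemma}\label{F2}
Let $h$ be a $k$-filter at $t$ with $d_h(n)\le1/2$ for all $n\le m_k^2$. Then there is a $(k+1)$-filter $h'$ at $t$ with $\|h'-h\|_2\le200\delta_k$.
\end{lemma}

\begin{lemma}\label{F3}
Let $q\in\{2,3\}$. Let $h$ be a $k$-filter at $t$ and $h'$ a $k'$-filter at $qt$, where $k'\in\{k-1,k\}$. Then $1-c_{h'}(n)\le q^2(1-c_h(n))+C\delta_k$ for all $n$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Rate} based on Lemmas \ref{F1}--\ref{F3}]
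Let $k_2(t)$ be the largest $k$ with $m_k^4\le1/t$. Let $k_1(t)$ be the largest $k\le k_2(t)$ for which $1$ is a $k$-filter at $t$. Both tend to infinity as $t\downarrow0$. By Lemma \ref{F1}, the sequence $n\mapsto\Phi_n(t)$ has a rate $\lambda(t)$ with precision
$$
\ve(t)=\sup_{0<u\le t}7\sqrt{\delta_{k_1(u)}},
$$
and $\ve(t)\to0$. This is the first assertion. Since $1-\cos qx\le q^2(1-\cos x)$, Lemma \ref{Blocks}(ii) gives, for small $t$,
\begin{equation}\label{crude}
\lambda(qt)\le18\lambda(t),\qquad q=2,3 .
\end{equation}

Call $t$ \emph{slow} if $\lambda(t)\le t$. If $t$ is slow and small, then for $n\le m_{k_2(t)}^2\le t^{-1/2}$ we have $\Phi_n(t)\ge1-t^{1/2}-\ve(t)\ge31/32$, that is, $d_1(n)\le1/4$. Starting from the $k_1(t)$-filter $1$, we apply Lemma \ref{F2} repeatedly. All the filters obtained lie within $400\delta_{k_1(t)}\le1/8$ of $1$ in $L^2$, so the hypothesis of that lemma stays valid. We arrive at a $k_2(t)$-filter $h_t$ with
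$$
\sup_n|c_{h_t}(n)-\Phi_n(t)|\le800\delta_{k_1(t)}.
$$
Let $\mu(t)$ be the rate of $c_{h_t}$ given by Lemma \ref{F1}. Applying Lemma \ref{Blocks}(ii) in both directions with $\kappa=1$, we get
\begin{equation}\label{equiv}
\mu(t)=(1+o(1))\lambda(t)\quad\text{as $t\downarrow0$ through slow values.}
\end{equation}
Note that $\delta_{k_2(t)}\le2t^{1/(4D)}$ and that $k_2(qt)\in\{k_2(t)-1,k_2(t)\}$ for $q=2,3$. So if $t$ and $qt$ are slow and small, Lemmas \ref{F3} and \ref{Blocks}(ii) give
\begin{equation}\label{fine}
\frac{\mu(qt)}{(qt)^2}\le(1+Ct^{\gamma})\frac{\mu(t)}{t^2},\qquad\gamma=\frac1{16D}.
\end{equation}

Define $\sigma^2=\liminf_{t\downarrow0}\lambda(t)/t^2$. If $\sigma=\infty$ there is nothing more to prove, so let $\sigma<\infty$. Take $t_i\downarrow0$ along which the lower limit is attained. For large $i$ the number $t_i$ is slow, and $\mu(t_i)/t_i^2\to\sigma^2$.

Fix $s>0$ so small that on $(0,s]$ the above estimates hold and $\lambda\le2\mu$ at slow points. We also require that $72(\sigma^2+1)s\le1$ and
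$$
\Pi(s):=\prod_{l\ge0}\big(1+C(2^{-l}s)^\gamma\big)\le2 .
$$
Let $s_i$ be the largest number of the form $2^j3^lt_i$, with integers $j,l\ge0$, which does not exceed $s$. Since $\ln2/\ln3$ is irrational, the ratios of consecutive integers of the form $2^j3^l$ tend to $1$. Hence $s_i\to s$.

Join $t_i$ to $s_i$ by a chain $t_i=u_0<u_1<\dots<u_J=s_i$ with $u_{j+1}/u_j\in\{2,3\}$. For large $i$, all the $u_j$ are slow. Indeed, if $u_0,\dots,u_j$ are slow, then \eqref{fine} gives
$$
\mu(u_j)/u_j^2\le\Pi(s)\mu(t_i)/t_i^2\le2(\sigma^2+1),
$$
and so $\lambda(u_{j+1})\le72(\sigma^2+1)u_j^2\le u_{j+1}$ by \eqref{crude}. Taking $j=J$ in the last display and using \eqref{equiv}, we see that every limit point $\lambda_*$ of the sequence $\lambda(s_i)$ satisfies $\lambda_*\le(1+o(1))\sigma^2s^2$, where $o(1)$ refers to $s\downarrow0$.

Each $\Phi_n$ is continuous, so $n\mapsto\Phi_n(s)$ has rate $\lambda_*$ with precision $\ve(s)$. Lemma \ref{Blocks}(ii) with $c=c'$ now gives
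$$
\lambda(s)\le(1+o(1))\sigma^2s^2 .
$$
This proves the two remaining assertions.
\end{proof}

In the proofs of the lemmas we write $\delta=\delta_k$, $m=m_k$, $c=c_h$ and $d=d_h$.

\begin{proof}[Proof of Lemma \ref{F1}]
Let $j=\min(2m,n')$ and write $\zeta_{0,n+n'}=\zeta_{0,n}\zeta_{n,n+j}\zeta_{n+j,n+n'}$. Removing the middle factor changes the expectation by at most $2\delta$. The expectation of the remaining product is within $16\delta^4$ of $c(n)c(n'-j)$, and $|c(n'-j)-c(n')|\le2\delta$. So Lemma \ref{Blocks}(i) applies with $\eta=5\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{F2}]
Set $N=\delta^3m^2$ and $m'=m_{k+1}=2^Dm$. Since $k_0$ is large, $3m'/\delta+2m\le N$.

\emph{Step 1: $d(n)\le100\delta$ for $n\le N$.} Suppose that $d(n)\le1/2$. By \eqref{cov},
$$
\|\zeta_{0,n}\zeta_{n+2m,2n+2m}-1\|_2^2\ge2(1-c(n)^2)-32\delta^4\ge\tfrac{15}8d(n)^2-32\delta^4 .
$$
Inserting the factor $\zeta_{n,n+2m}$ changes the norm on the left by at most $2\delta$, and $d(2n)\ge d(2n+2m)-2\delta$. Therefore $d(2n)\ge1.36\,d(n)-5\delta$. In particular, $d(2n)\ge2^{1/3}d(n)$ whenever $100\delta\le d(n)\le1/2$. If $d(n)>100\delta$ for some $n\le N$, then $3k$ doublings would give $d(2^{3k}n)>100$, which is impossible.

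\emph{Step 2: $|c(n)-c(2m)|\le C\delta^3$ for $2m\le n\le3m'$.} Set $f(x)=c(x+2m)-c(2m)$. For integers $x,y\ge0$ with $x+y+2m\le N$, let
$$
\xi=\zeta_{0,x}-1,\qquad\xi'=\zeta_{x+2m,x+y+2m}-1 .
$$
Expanding the product, we find
$$
f(x+y)-f(x)-f(y)=\E[\xi\,\zeta_{x,x+2m}\,\xi'].
$$
By Step 1 we have $\|\xi\|_2\le100\delta$ and $|\E\xi|=\frac12\|\xi\|_2^2$, and likewise for $\xi'$. So \eqref{cov} gives $|\E[\xi\xi']|\le C\delta^4$ and $\E|\xi\xi'|^2\le C\delta^4$. Since $\|\zeta_{x,x+2m}-1\|_2\le2\delta$, the Cauchy--Schwarz inequality yields
$$
|f(x+y)-f(x)-f(y)|\le C\delta^3 .
$$
For $x\le3m'$ we apply this $1/\delta-1$ times and get $|f(x)-\delta f(x/\delta)|\le C\delta^3$. By Step 1, $|f(x/\delta)|\le C\delta^2$, and the claim follows.

\emph{Step 3: averaging.} Let $M=m'/2$ and $A=M^{-1}\sum_{j=0}^{M-1}U^jh$. This function is $\cG_1^{m'}$-measurable, $A\circ\iota=\bar A$, and $\|A-h\|_2\le100\delta$ by Step 1. For $n\le2m'$ we have $U^nA-A=\sum_{0\le j<3m'}w_jU^jh$ with real weights satisfying $\sum w_j=0$, $\sum|w_j|\le2$ and $|w_j|\le1/M$. Hence
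$$
\|U^nA-A\|_2^2=\sum_{i,j}w_iw_j\big(c(|i-j|)-c(2m)\big)\le C\delta^3+2\cdot\frac{4m}{M}\cdot2\delta^2\le\Delta^2,\qquad\Delta:=2^{-7}\delta .
$$
Here we used Step 2 when $|i-j|\ge2m$, the bound $1-2\delta^2\le c\le1$ on $[0,2m]$ otherwise, and $D\ge20$.

\emph{Step 4: normalization.} Let $h'=A/|A|$, with $h'=1$ where $A=0$. We use the elementary inequality
$$
\big|u-w/|w|\big|\le2|z-w|/|w|\qquad\text{when }z=|z|u,\ |u|=1,\ w\ne0 .
$$
It gives $\|h'-h\|_2\le200\delta$. It also gives $d_{h'}(n)\le4\Delta+2\bbP(|A|<1/2)^{1/2}$ for $n\le m'$.

Now $\bbP(|A|\ge3/4)\ge1/2$ by Chebyshev's inequality, and $|U^{2m'}A|=|A|\circ T^{2m'}$. Therefore
$$
\tfrac12\bbP(|A|<\tfrac12)\le\bbP\big(|A|<\tfrac12,\ |U^{2m'}A|\ge\tfrac34\big)+\ba(m')\le16\Delta^2+\delta^4 .
$$
We conclude that $d_{h'}(n)\le16\Delta+3\delta^2\le\delta/2$ for $n\le m'$. So $h'$ is a $(k+1)$-filter.
\end{proof}

\begin{proof}[Proof of Lemma \ref{F3}]
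Since $U_{qt}^n(h^q)=(U_t^nh)^q$, we have $\|U_{qt}^n(h^q)-h^q\|_2\le q\,d(n)$. The function $g=h^q\overline{h'}$ is $\cG_1^m$-measurable, has modulus one, and satisfies $g\circ T^n=U_{qt}^n(h^q)\overline{U_{qt}^nh'}$. Hence
$$
\|g\circ T^{2m}-g\|_2\le q\,d(2m)+d_{h'}(2m)\le C\delta .
$$
By \eqref{cov} this implies $|\E g|^2\ge1-C\delta^2$. So there is a constant $z$ with $|z|=1$ such that $\|h^q-zh'\|_2=\|g-z\|_2\le C\delta$. Consequently $d_{h'}(n)\le q\,d(n)+C\delta$ for all $n$. The lemma follows by squaring, since $d(n)\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{Weak}}
Let $\sigma$ be as in Proposition \ref{Rate}. If $\sigma=0$, then $\inf_n\Phi_n(t)\to1$ as $t\to0$. So $(Z_n)$ is tight, and by the symmetrization inequality so is $(S_n-\med_n)$.

If $0<\sigma<\infty$, then $\Phi_n(u/\sqrt n)\to e^{-\sigma^2u^2}$, and in the same way $(S_n-\med_n)/\sqrt n$ is tight. The symmetrization of any of its limit laws is $N(0,2\sigma^2)$. By Cram\'er's decomposition theorem, this limit law is normal with variance $\sigma^2$. Since $0$ is its median, it is $N(0,\sigma^2)$.

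If $\sigma=\infty$, then
\begin{equation}\label{escape}
\varphi_n(u/\sqrt n)\to0\quad\text{for every }u\ne0 .
\end{equation}
The conclusion follows by dominated convergence from Esseen's inequality \cite{Ess}, which states that $Q(\xi,l)\le Cl\int_{|t|\le1/l}|\E e^{it\xi}|\,dt$. \qed

\section{The concentration function via occupation measures}\label{Sec5}

Proposition \ref{Rate} has an additive error which does not decay with $n$, so it cannot be inserted into Esseen's inequality with $l=1$. Instead, we slide the window of summation and bound $Q(S_n)$ through the occupation measure of $(Z_j)$. For occupation measures, the errors made at the ends of a block turn out to be small relative to the quantity being estimated.

In this section we assume (A) or (B), and that $\sigma>0$. By Proposition \ref{Rate}, for every $\ve>0$ there are $t_\ve\in(0,1]$ and $R_\ve\ge1$ such that
\begin{equation}\label{small}
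\Phi_n(t)\le|\varphi_n(t)|\le\ve\quad\text{when }|t|\le t_\ve\text{ and }nt^2\ge R_\ve .
\end{equation}
Under (A) set $p=4$ and $b=a/2$. Under (B) set $b=a$ and fix $2<p<\min(4,4a)$. In both cases
\begin{equation}\label{pb}
2<p\le4,\qquad b>p/4,\qquad\ba(n)=O(n^{-b}),\qquad\alpha(n)\beta(n)=O(n^{-2b}).
\end{equation}

Fix a real even Schwartz function $\rho$ such that $\hat\rho=1$ on $[-1,1]$ and $\hat\rho=0$ outside $[-2,2]$. Let $\rho_L(y)=L^{-1}\rho(y/L)$ and $\psi=\rho_1-\rho_2$. Then $\hat\psi$ is supported in $\{1/2\le|s|\le2\}$. If $F$ is a Schwartz function and $\hat F$ is supported in $[-2,2]$, then $F=F*\rho_{1/2}$, and Young's inequality gives Bernstein's inequalities
\begin{equation}\label{Bern}
|F|_\infty\le C|F|_4,\qquad|F|_4\le C|F|_2 .
\end{equation}
The part of the occupation measure at scale $L$ is the random function
$$
F_n(y)=\sum_{j=1}^n\psi(y-Z_j/L).
$$
The main estimate of this section is the following.

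\begin{proposition}\label{Occ}
There are $\theta>1/2$, $L_0\ge1$ and $C$ such that for all $L\ge L_0$ and $n\ge1$,
$$
\big\|\,|F_n|_4\big\|_p\le Cn(L^2/n)^\theta .
$$
\end{proposition}

\subsection{Sliding windows}
Given $n\ge2$, let $m=\lfloor n/2\rfloor$ and set
$$
\tilde Z_j=S_j-(S_{n+j}-S_n),\qquad1\le j\le m .
$$
Then $S_n-\tilde Z_j=S_{n+j}-S_j$ has the law of $S_n$. So for every bounded measurable $f$,
\begin{equation}\label{slide}
\E f(S_n)=\E\Big[\frac1m\sum_{j=1}^mf(S_n-\tilde Z_j)\Big].
\end{equation}
The vector $(\tilde Z_j)_{j\le m}$ is built from two stretches of $X$ at distance greater than $m$. If they were independent, it would have the law of $(Z_j)_{j\le m}$. Hence the two laws are within $\beta(m)$ in total variation. Also, by \eqref{cov}, for all real $u_1,\dots,u_m$,
\begin{equation}\label{chf}
\big|\E e^{i\sum u_j\tilde Z_j}-\E e^{i\sum u_jZ_j}\big|\le16\ba(m).
\end{equation}

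\subsection{Proof of Theorem \ref{Main} based on Proposition \ref{Occ}}
The three alternatives exclude each other, and (i) holds when $\sigma=0$ by Theorem \ref{Weak}. So let $\sigma>0$.

Let $L_0\le L\le\sqrt n$ and $\tilde F(y)=\sum_{j=1}^m\psi(y-\tilde Z_j/L)$. By \eqref{slide} and \eqref{Bern}, for every $x$,
$$
|\E\psi((S_n-x)/L)|=m^{-1}|\E\tilde F((S_n-x)/L)|\le Cm^{-1}\E|\tilde F|_4 .
$$
Under (B), since $|\tilde F|_4\le Cm$, we have $\E|\tilde F|_4\le\E|F_m|_4+Cm\beta(m)$. Under (A) we use the identity
$$
|\tilde F|_4^4=\frac1{(2\pi)^3}\sum_{j_1,\dots,j_4\le m}\int_{\R^3}\prod_{l=1}^4\hat\psi(s_l)e^{-is_l\tilde Z_{j_l}/L}\,ds_1ds_2ds_3,\qquad s_4=-s_1-s_2-s_3 .
$$
Together with \eqref{chf}, it gives $\E|\tilde F|_4^4\le\E|F_m|_4^4+Cm^4\ba(m)$.

Now apply Proposition \ref{Occ}. After decreasing $\theta>1/2$ so that $\theta\le a$ under (B) and $\theta\le a/4$ under (A), we obtain
$$
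\sup_x|\E\psi((S_n-x)/L)|\le C(L^2/n)^\theta .
$$
In terms of $P_L(x)=\E\rho_L(x-S_n)$, this says that $|P_L-P_{2L}|_\infty\le Cn^{-1/2}(L/\sqrt n)^{2\theta-1}$.

Fix $0<\eta\le1$. For large $n$, choose $L=2^JL_0$ in $[\eta\sqrt n/2,\eta\sqrt n]$. Summing over the scales $2^jL_0$ with $j<J$, and estimating $P_L$ by Fourier inversion, we get
\begin{equation}\label{final}
\sqrt n\,|P_{L_0}|_\infty\le C\eta^{2\theta-1}+C\int_{|u|\le4/\eta}|\varphi_n(u/\sqrt n)|\,du ,
\end{equation}
where $C$ does not depend on $\eta$.

Take a Schwartz function $\chi\ge0$ such that $\chi\ge1$ on $[-\frac12,\frac12]$ and $\hat\chi$ is supported in $[-1/L_0,1/L_0]$. Then $\chi=\chi*\rho_{L_0}$, and so
$$
Q(S_n)\le\sup_x\E\chi(x-S_n)\le|\chi|_1|P_{L_0}|_\infty .
$$
With $\eta=1$, \eqref{final} gives $Q(S_n)=O(n^{-1/2})$.

If $\sigma<\infty$, then by Theorem \ref{Weak} the probability $\bbP(|S_n-\med_n|\le\sqrt n)$ has a positive limit. Covering this interval by unit intervals gives the matching lower bound, so (ii) holds. If $\sigma=\infty$, then \eqref{escape} and \eqref{final} give $\limsup\sqrt n\,Q(S_n)\le C\eta^{2\theta-1}$ for every $\eta$, so (iii) holds. \qed

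\subsection{General auxiliary results}
We will split a time interval into $K$ blocks of equal length and estimate the interaction of two nonadjacent blocks. The first lemma handles bounded interactions. In it, $W$ stands for either $S$ or $Z$.

\begin{lemma}\label{Dec}
For every $\ve>0$ there is $\ell_\ve\in(0,1]$ with the following property. Let $H$ be a real separable Hilbert space, and let $(\tau_x)_{x\in\R}$ be a group of linear isometries of $H$ with $\|\tau_x-I\|\le\ell_\ve|x|$. Let $g\ge1/\ell_\ve$. Let $\xi$ and $\xi'$ be $H$-valued random variables with norms at most $B$, measurable with respect to $\cG_{-\infty}^0$ and $\cG_{g+1}^\infty$, respectively. Then
$$
\big|\E\langle\tau_{W_g}\xi,\xi'\rangle-\langle\E[\tau_{W_g}]\,\E\xi,\E\xi'\rangle\big|\le\ve B^2 .
$$
\end{lemma}

\begin{proof}
We may take $B=1$. Choose $m$ with $32\ba(m)\le\ve/2$. Then choose $\ell_\ve<1/(2m)$ so that $\E\min(2,\ell_\ve|W_m|)\le\ve/8$ for both choices of $W$. Set $W'=W_{g-m}-W_m$. Then $\E\|\tau_{W_g}-\tau_{W'}\|\le\ve/4$, so replacing $W_g$ by $W'$ in both terms costs at most $\ve/2$.

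By Lemma \ref{Hil}, $\E\langle\tau_{W'}\xi,\xi'\rangle$ is within $16\ba(m)$ of $\E\langle\tau_{W'}\xi,\E\xi'\rangle=\E\langle\xi,\tau_{-W'}\E\xi'\rangle$. By the same lemma, this is within $16\ba(m)$ of $\langle\E[\tau_{W'}]\,\E\xi,\E\xi'\rangle$.
\end{proof}

Large values are treated separately. Their sizes do not involve the summands between the two blocks, so the whole distance between the blocks is available for mixing. Let $f,f'\ge0$ satisfy $\|f\|_2,\|f'\|_2\le v$, and let $G=\{f\le Mv\}$ and $G'=\{f'\le Mv\}$. Since $\E[f;G^c]\le v/M$ and $\E f'\le v$, and symmetrically, we have
\begin{equation}\label{large}
\E[ff';(G\cap G')^c]\le\frac{2v^2}M+\Gamma,\qquad\Gamma=|\Cov(f1_{G^c},f')|+|\Cov(f,f'1_{(G')^c})| .
\end{equation}

The resulting recursions are solved by the next lemma.

\begin{lemma}\label{Iter}
Let $x(n)$ be subadditive, with $0\le x(n)\le C_0n$. Let $K\ge2$ and $n_0\ge1$ be integers, and let $0<\theta<1$. Suppose that
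$$
x(Kn)\le\tfrac12K^{1-\theta}x(n)+C_0n(n_0/n)^\theta\quad\text{for }n\ge n_0 .
$$
Then $x(n)\le Cn(n_0/n)^\theta$ for all $n\ge1$, where $C$ depends only on $C_0$, $K$ and $\theta$.
\end{lemma}

\begin{proof}
The numbers $y_i=x(K^in_0)/(n_0K^{i(1-\theta)})$ satisfy $y_0\le C_0$ and $y_{i+1}\le y_i/2+C_0$. Hence $y_i\le2C_0$. For $n\ge n_0$ write $n=s+n_0\sum_{i\le I}e_iK^i$, where $0\le s<n_0$, $0\le e_i<K$ and $K^In_0\le n$. By subadditivity,
$$
x(n)\le C_0n_0+2C_0Kn_0\sum_{i\le I}K^{i(1-\theta)}\le Cn_0(n/n_0)^{1-\theta}.
$$
For $n<n_0$ the claim follows from $x(n)\le C_0n$.
\end{proof}

\subsection{Exponential sums}

\begin{lemma}\label{Exp}
There are $t_*\in(0,1]$ and $C$ such that for $0<|t|\le t_*$, all $n\ge1$ and all complex numbers $z_j$ with $|z_j|\le1$,
\begin{align}
\Big\|\sum_{j=1}^nz_je^{itS_j}\Big\|_2&\le Cn(nt^2)^{-1/4},\label{expS}\\
\Big\|\sum_{j=1}^ne^{itZ_j}\Big\|_2&\le Cn(nt^2)^{-2/5}.\label{expZ}
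\end{align}
\end{lemma}

\begin{proof}
We treat the two sums together. For \eqref{expS}, let $W=S$ and let $v(n)$ be the supremum of the left hand side over $(z_j)$. For \eqref{expZ}, let $W=Z$ and $z_j=1$, and let $v(n)$ be the left hand side. In both cases $v$ is subadditive and $v(n)\le n$.

Set $K=4^{10}$ and $M=4K$, and choose $\ve$ with $\ve(M^2+1)\le1/(2K)$. Let $t_*=\min(t_\ve,\ell_\ve)$ and $n_0=\lceil R_\ve/t^2\rceil$. Take $n\ge n_0$ and write $r=nt^2$, so that $1\le r\le n$.

Split a sum of length $Kn$ into consecutive sums $V_0,\dots,V_{K-1}$ of length $n$. For $j-i\ge2$ set
$$
\xi=e^{-itW_{(i+1)n}}V_i,\qquad\xi'=e^{-itW_{jn}}V_j .
$$
These variables are measurable with respect to $\cG_{in+1}^{(i+1)n}$ and $\cG_{jn+1}^{(j+1)n}$, respectively. Regard $\mathbb C$ as a real Hilbert space, and let $\tau_x$ be multiplication by $e^{-itx}$. Then
$$
\operatorname{Re}(V_i\overline{V_j})=\langle\tau_{W_{jn}-W_{(i+1)n}}\xi,\xi'\rangle .
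$$
We use \eqref{large} with $f=|\xi|$, $f'=|\xi'|$ and $v=v(n)$. We apply Lemma \ref{Dec}, after a time shift, to $\xi1_G$ and $\xi'1_{G'}$ with $g=(j-i-1)n\ge n$. By \eqref{small}, $|\E\tau_{W_g}|\le\ve$. Therefore
$$
\E\operatorname{Re}(V_i\overline{V_j})\le\Big(\frac2M+\ve M^2+\ve\Big)v(n)^2+\Gamma\le\frac{v(n)^2}K+\Gamma .
$$
There are at most $3K$ ordered pairs with $|i-j|\le1$. So if $\Gamma_n$ is an upper bound for all the terms $\Gamma$, then
\begin{equation}\label{rec2}
v(Kn)^2\le4Kv(n)^2+K^2\Gamma_n .
\end{equation}
Note that $2\sqrt K=\frac12K^{3/5}$.

When $W=S$, \eqref{cov} and \eqref{pb} give $\Gamma\le Cn^2\ba(n)\le Cn^2r^{-1/2}$. So \eqref{expS} follows from \eqref{rec2} and Lemma \ref{Iter} with $\theta=1/4$.

When $W=Z$, \eqref{expS} shows that the conditional expectations of $f$ and $f'$, given either $X$ or $X'$, are at most $Cnr^{-1/4}$. By Lemma \ref{Sq} and \eqref{pb},
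$$
\Gamma\le Cn^2(r^{-b-1/2}+r^{-2b})\le Cn^2r^{-1}.
$$
So \eqref{expZ} follows from \eqref{rec2} and Lemma \ref{Iter} with $\theta=2/5$.
\end{proof}

\begin{corollary}\label{L2}
Let $L\ge4/t_*$ and $r=n/L^2\ge1$. Then
\begin{gather}
\E\big[|F_n|_2^2\,\big|\,X\big]+\E\big[|F_n|_2^2\,\big|\,X'\big]\le Cn^2r^{-1/2},\label{condL2}\\
\E|F_n|_2^2\le Cn^2r^{-4/5},\label{meanL2}\\
\int_{-4}^4\Phi_g(s/L)\,ds\le Cr^{-1/2}\quad\text{for every }g\ge n.\label{intPhi}
\end{gather}
\end{corollary}

\begin{proof}
By Plancherel's theorem,
$$
|F_n|_2^2=\frac1{2\pi}\int_{1/2\le|s|\le2}|\hat\psi(s)|^2\Big|\sum_{j=1}^ne^{-isZ_j/L}\Big|^2ds .
$$
So \eqref{condL2} follows from \eqref{expS}, and \eqref{meanL2} follows from \eqref{expZ}.

Next apply \eqref{slide}, with $g$ in place of $n$, to $f(x)=e^{itx}$. With $m=\lfloor g/2\rfloor$, the Cauchy--Schwarz inequality, \eqref{chf} and \eqref{expZ} give, for $0<|t|\le t_*$,
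$$
\Phi_g(t)\le m^{-2}\,\E\Big|\sum_{j=1}^me^{-it\tilde Z_j}\Big|^2\le C(nt^2)^{-4/5}+Cn^{-b}.
$$
Since also $\Phi_g\le1$ and $n^{-b}\le r^{-1/2}$, integration gives \eqref{intPhi}.
\end{proof}

\subsection{Completing the proof: the fourth power estimate}

\begin{proof}[Proof of Proposition \ref{Occ}]
By \eqref{pb} we can fix $\theta$ with
$$
\frac12<\theta<\min\Big(1-\frac1p,\ \frac{21}{40},\ \frac b p+\frac14\Big).
$$
Choose $K\ge3$ with $(18K)^{1/p}\le\frac12K^{1-\theta}$. Then set $M=4K^{10}$, and choose $\ve$ with $\ve^{p/4}M^2\le1/(2K^{10})$. Let $L_0=4/\min(t_*,\ell_\ve)$ and $L\ge L_0$.

Set $x(n)=\|\,|F_n|_4\|_p$. This function is subadditive, by stationarity and the translation invariance of $|\cdot|_4$. Also, $|F_n|_4\le Cn$. Take $n\ge n_0:=\lceil L^2\rceil$ and write $r=n/L^2$. For $0\le i,j<K$ let
$$
F^{(i)}(y)=\sum_{in<l\le(i+1)n}\psi(y-Z_l/L),\qquad y_i=|F^{(i)}|_4,\qquad J_{ij}=\int\big(F^{(i)}F^{(j)}\big)^2dy ,
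$$
and let $Y=\sum_iy_i^4$.

Expand $|F_{Kn}|_4^4$ as a sum over quadruples of blocks. The quadruples whose indices differ by at most one contribute at most $\sum_{i<K-1}(y_i+y_{i+1})^4\le16Y$. Every other quadruple contains two indices with $j-i\ge2$, and by H\"older's inequality it contributes at most $(J_{ij}Y)^{1/2}$. Since $K^4(JY)^{1/2}\le Y+K^8J$ for $J\ge0$, we get
$$
|F_{Kn}|_4^4\le17\sum_iy_i^4+K^8\sum_{j-i\ge2}J_{ij}.
$$
Raising this to the power $p/4\le1$ and taking expectations,
\begin{equation}\label{rec4}
x(Kn)^p\le17Kx(n)^p+K^{10}\max_{j-i\ge2}\E J_{ij}^{p/4}.
\end{equation}

Fix $i,j$ with $j-i\ge2$. Let $f=y_i^{p/2}$, $f'=y_j^{p/2}$ and $v=x(n)^{p/2}$, and define $G$, $G'$ and $\Gamma$ as in \eqref{large}.

\emph{The contribution of large values.} We have $f,f'\le Cn^{p/2}$. By \eqref{Bern}, \eqref{condL2} and Jensen's inequality, the conditional expectations of $f$ and $f'$, given either $X$ or $X'$, are at most $C(n^2r^{-1/2})^{p/4}$. So Lemma \ref{Sq} and \eqref{pb} give
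$$
\Gamma\le Cn^p(r^{-b-p/4}+r^{-2b})\le Cn^pr^{-p\theta}.
$$
Since $J_{ij}^{p/4}\le ff'$, it follows from \eqref{large} that
\begin{equation}\label{J1}
\E[J_{ij}^{p/4};(G\cap G')^c]\le\frac2Mx(n)^p+Cn^pr^{-p\theta}.
\end{equation}

\emph{The contribution of bounded values.} Let $H$ be the space of real functions in $L^2(\R)$ whose Fourier transform is supported in $[-4,4]$. Let $(\tau_uf_0)(y)=f_0(y+u/L)$ for $f_0\in H$. Then $\|\tau_u-I\|\le4|u|/L\le\ell_\ve|u|$. Define
$$
\xi(y)=1_G\,F^{(i)}(y+Z_{(i+1)n}/L)^2,\qquad\xi'(y)=1_{G'}\,F^{(j)}(y+Z_{jn}/L)^2 .
$$
These are $H$-valued random variables with norms at most $M^{4/p}x(n)^2$. They are measurable with respect to $\cG_{in+1}^{(i+1)n}$ and $\cG_{jn+1}^{(j+1)n}$, respectively, and
$$
1_{G\cap G'}J_{ij}=\langle\tau_{Z_{jn}-Z_{(i+1)n}}\xi,\xi'\rangle .
$$
Let $g=(j-i-1)n$. The operator $\E\tau_{Z_g}$ multiplies the Fourier transform by $\Phi_g(s/L)$. The functions $\E\xi$ and $\E\xi'$ have $L^1(\R)$-norms at most $\E|F_n|_2^2$, so their Fourier transforms are bounded by this number. By Lemma \ref{Dec}, \eqref{meanL2} and \eqref{intPhi},
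\begin{align*}
\E[J_{ij};G\cap G']&\le\ve M^{8/p}x(n)^4+\big(\E|F_n|_2^2\big)^2\int_{-4}^4\Phi_g(s/L)\,ds\\
&\le\ve M^{8/p}x(n)^4+Cn^4r^{-21/10}.
\end{align*}
Jensen's inequality and $\theta<21/40$ now give
\begin{equation}\label{J2}
\E[J_{ij}^{p/4};G\cap G']\le\ve^{p/4}M^2x(n)^p+Cn^pr^{-p\theta}.
\end{equation}

Insert \eqref{J1} and \eqref{J2} into \eqref{rec4}. By the choice of $M$ and $\ve$, we get $x(Kn)^p\le18Kx(n)^p+Cn^pr^{-p\theta}$. Hence
$$
x(Kn)\le\tfrac12K^{1-\theta}x(n)+Cn(n_0/n)^\theta ,
$$
with $C$ independent of $L$. Since $n_0\le2L^2$, the proposition follows from Lemma \ref{Iter}.
\end{proof}

\section{Additional results: excluding tightness}

\begin{proof}[Proof of Corollary \ref{Cor}]
By Theorem \ref{Main} it is enough to show that $(Z_n)$ is not tight. Suppose that it is. Then for every sufficiently small $t>0$ we have $\Phi_n(t)\ge1/2$ for all $n$.

Let $h$ be the orthogonal projection of $1$ onto the space of $U_t$-invariant functions. By the mean ergodic theorem,
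$$
h=\lim_{n\to\infty}\frac1n\sum_{j=1}^nU_t^j1=\lim_{n\to\infty}\frac1n\sum_{j=1}^nU_t^{-j}1\quad\text{in }L^2(\Omega).
$$
So $\E h\ge1/2$, and $h$ agrees a.s.\ both with a $\cG_1^\infty$-measurable function and with a $\cG_{-\infty}^0$-measurable function. By Fubini's theorem and our hypothesis, $h$ is a.s.\ constant in $X$ for almost every value of $X'$, and vice versa. Thus $h$ is a nonzero constant.

The equation $U_th=h$ now says that $e^{it(X_1-X_1')}=1$ almost surely. This holds for all small $t$, so $X_1$ is a.s.\ constant, a contradiction.
\end{proof}

\section{Appendix: two covariance inequalities}
Recall that for real variables, \eqref{cov} holds with $4$ in place of $16$. The following vector version is due to Dehling and Philipp \cite{DP}. We include a short proof.

\begin{lemma}\label{Hil}
Let $\xi$ and $\xi'$ take values in the unit ball of a real separable Hilbert space, and be measurable with respect to $\cG_{-\infty}^j$ and $\cG_{j+n}^\infty$, respectively. Then $|\E\langle\xi,\xi'\rangle-\langle\E\xi,\E\xi'\rangle|\le16\ba(n)$.
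\end{lemma}

\begin{proof}
By approximation we may assume that $\xi=\sum x_k1_{A_k}$ and $\xi'=\sum y_l1_{B_l}$ for finite partitions $(A_k)$ and $(B_l)$. The difference equals $\sum_{k,l}\Cov(1_{A_k},1_{B_l})\langle x_k,y_l\rangle$. If the vectors are replaced by signs, this sum is at most $4\ba(n)$ in absolute value. The claim follows from Grothendieck's inequality, whose constant is less than $4$.
\end{proof}

The last lemma uses the independence of $X$ and $X'$ to gain a second mixing factor. This is what allows us to reach the exponent $1/2$ in (B).

\begin{lemma}\label{Sq}
Let $f$ and $f'$ take values in $[0,B]$, and be measurable with respect to $\cG_{-\infty}^j$ and $\cG_{j+n}^\infty$, respectively. Suppose that the conditional expectations of $f$ and $f'$, given either $X$ or $X'$, are at most $B_1$. Then
$$
|\Cov(f,f')|\le8\alpha(n)B_1^2+8\alpha(n)\beta(n)B^2 .
$$
\end{lemma}

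\begin{proof}
Let $\nu$ be the joint law of $(X_l)_{l\le j}$ and $(X_l)_{l\ge j+n}$, let $\nu_0$ be the product of their laws, and set $\Delta=\nu-\nu_0$. The covariance is the integral of $ff'$ with respect to
$$
\nu\otimes\nu-\nu_0\otimes\nu_0=\Delta\otimes\nu_0+\nu_0\otimes\Delta+\Delta\otimes\Delta ,
$$
where the two tensor factors correspond to $X$ and $X'$.

The first term gives $\Cov(\E[f|X],\E[f'|X])$, which is at most $4\alpha(n)B_1^2$ in absolute value. The second term is symmetric to the first. In the third term we fix $X'$ and integrate in $X$, which gives at most $4\alpha(n)B^2$ in absolute value. We then integrate in $X'$, using that $|\Delta|$ has total mass $2\beta(n)$.
\end{proof}

\end{document}
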